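\documentclass{amsart}
\usepackage{amssymb}
\title{Clark's Anti-Hasse Principle without the Weil Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Flbar}{\overline{\F}_{\ell}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\begin{abstract}
Clark gave conditions on a curve over $\Q$ with an involution under
which a positive density of its prime quadratic twists violate the
Hasse principle. We give a short proof of his theorem that uses neither
the Riemann hypothesis for curves nor minimal regular models. The local
points come from one application of Riemann's inequality and a parity
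argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Curves in this note are smooth, projective and geometrically integral.
A curve over $\Q$ \emph{violates the Hasse principle} if it has a point
over every completion $\Q_{\ell}$, $\ell \leq \infty$, but none over
$\Q$. Clark \cite{Clark} found infinitely many such curves among the
twists of the modular curves $X_0(N)$, by means of a general criterion
for a curve with an involution.

Under the hypotheses of the criterion, rational points are easy to rule
out. The substance of the proof is the existence of $\ell$-adic points
on the twists for all $\ell$ beyond a bound \emph{independent of the
twist}. Clark uses minimal regular models, and their behavior under
unramified base change, to show that the twists have good reduction. He
then applies the Weil bounds, that is, the Riemann hypothesis for
curves. Our purpose is to remove both theories from the proof.

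\subsection{Statements of the theorems}
Let $\iota$ be a $\Q$-rational automorphism of order $2$ of a curve
$C_{/\Q}$, and let $C_p$ be the twist of $C$ by $\iota$ and
$\Q(\sqrt{p})/\Q$. We use only the following restatement of the
definition. Over a field $k \supset \Q$, the curve $C_p$ depends only on
the class of $p$ in $k^{\times}/k^{\times 2}$. It is isomorphic to $C$
if $p$ is a square in $k$, and otherwise
\begin{equation}
\label{TWIST}
C_p(k) = \{P \in C(k(\sqrt{p})) \mid \sigma P = \iota P\},
\end{equation}
where $\sigma$ generates $\Gal(k(\sqrt{p})/k)$. Write $C(N,p)$ for $C_p$
when $C = X_0(N)$ and $\iota$ is the Atkin-Lehner involution $w_N$. The
following are Theorems 1 and 2 of \cite{Clark}.

\begin{thm}[Clark]
\label{MODULAR}
Let $N > 131$ be squarefree, $N \neq 163$. Then the primes
$p \equiv 1 \pmod 4$ for which $C(N,p)$ violates the Hasse principle
form a set of positive density.
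\end{thm}

\begin{thm}[Clark]
\label{MAIN}
Let $(C,\iota)$ be as above, and assume that:
\begin{itemize}
\item[(i)] $\iota$ fixes no point of $C(\Q)$;
\item[(ii)] $\iota$ fixes some point of $C(\Qbar)$;
\item[(iii)] $C(\Q_{\ell}) \neq \emptyset$ for every $\ell \leq \infty$;
\item[(iv)] $(C/\iota)(\Q)$ is finite.
\end{itemize}
Then the primes $p \equiv 1 \pmod 4$ for which $C_p$ violates the Hasse
principle form a set $\PP$ of positive density.
\end{thm}

\noindent
Remark 1.1: The argument in \cite{Clark} exhibits a subset of $\PP$ of
positive density. We prove the statement in its literal sense: the
natural density of $\PP$ exists and is positive.

\medskip\noindent
Remark 1.2: Besides basic facts about divisors and smooth morphisms, our
proof of Theorem \ref{MAIN} quotes two results. One is Riemann's
inequality: a line bundle of degree at least $g$ on a curve of genus
$g$, over any field, has a nonzero section. The other, also used by
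Clark, is Chebotarev's theorem: for a finite Galois extension $K/\Q$,
the primes whose Frobenius class lies in a conjugation-stable set
$T \subset \Gal(K/\Q)$ have natural density $\#T/[K:\Q]$.

\subsection{Connections with earlier work}
The later general versions of the criterion known to me either invoke
Clark's results \cite[\S 2.1]{CS} or repeat his argument with minimal
regular models and the Weil bounds \cite[Lemma 8]{Watson}. For $X_0(N)$
itself, Ozman \cite{Ozman} obtains much more precise local results from
supersingular points, Eichler orders and complex multiplication.

We keep Clark's choice of $p$: it should be a square at the small primes
and split in the field of a fixed point. What changes is the treatment
of the large primes, in Lemmas \ref{FROB} and \ref{LIFT}. The statement
of Lemma \ref{FROB} is a weak consequence of Weil's theorem, and its
proof borrows two classical ideas. Intersecting divisors with the graph
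of Frobenius goes back to Weil; see also Mattuck and Tate \cite{MT}.
Counting the zeros of an auxiliary function is the method of Stepanov,
put into Riemann-Roch form by Bombieri \cite{Bombieri}. Bombieri's
function depends on the finite field and bounds the number of points
from above, so that existence requires a further argument with Galois
covers. Ours is chosen once, in characteristic zero, and is allowed
poles on the diagonal, so that it gives existence directly.

Lemma \ref{LIFT} is Hensel lifting combined with the familiar fact that
an involution of a set of odd size has a fixed point. The obstruction at
$\ell = p$, which we need only for Remark 1.1, is known for $X_0(N)$
\cite{Ozman} and for hyperelliptic curves \cite{Sadek}.

\section{Proofs}

\noindent
Let $g$ be the genus of $C$, and embed $C$ in a projective space as a
curve of degree $e$. Clearing denominators gives an integer $M_0 \geq 2$
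such that, for each prime $\ell > M_0$, the closure of $C$ in projective
space over $\Z_{\ell}$ is smooth with geometrically integral fibers of
degree $e$, and $\iota$ extends to an involution of it. We denote this
model by $C$ as well. No model of a twist will be needed. Let $F$ be the
Frobenius morphism of the reduction, which raises coordinates to the
$\ell$th power.

\begin{lemma}
\label{FROB}
There is an $M \geq M_0$ such that, for every prime $\ell > M$, some
$x \in C(\F_{\ell^2})$ satisfies $Fx = \iota x$.
\end{lemma}

\begin{proof}
Put $m = g+e$, let $\Delta \subset C \times C$ be the diagonal, and let
\[
\LL_n = \OO(m\Delta) \otimes \pr_1^*\OO(n) \otimes \pr_2^*\OO(-1).
\]
On the generic fiber of $\pr_1$, the bundle $\LL_0$ has degree
$m-e = g$, so it has a nonzero section by Riemann's inequality. On
$C \times C$ this section has poles only along finitely many fibers of
$\pr_1$. Clear them by multiplying by a form, of degree $n$ say, in the
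coordinates of the first factor. This gives a nonzero global section $s$
of $\LL_n$. Put $M = \max(M_0,\, m+ne)$.

Let $\ell > M$ and $X = C_{/\Flbar}$. The formula for $\LL_n$ makes
sense over $\Z_{\ell}$. After scaling by a power of $\ell$, the section
$s$ has neither a zero nor a pole along the special fiber, so it reduces
to a nonzero global section $\bar{s}$ of $\LL_n$ on $X \times X$. The
morphism $\varphi = \iota \circ F : X \to X$ has degree $\ell$. Suppose
that its graph $\Gamma = \{(x,\varphi x)\}$ misses $\Delta$. Then
\[ \deg(\LL_n|_{\Gamma}) = ne - \ell e < 0, \]
so $\bar{s}$ vanishes on $\Gamma$. Choose $y \in X(\Flbar)$ such that
$\bar{s}$ is not identically zero on $X \times \{y\}$. Its divisor on
that curve contains $\Gamma \cap (X \times \{y\}) = \varphi^*(y)$, which
has degree $\ell$. This is impossible, because
\[ \deg(\LL_n|_{X \times \{y\}}) = m + ne < \ell. \]
So $\varphi$ has a fixed point $x$, that is, $Fx = \iota x$. Since $F$
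commutes with $\iota$, we have $F^2x = \iota^2 x = x$, so
$x \in C(\F_{\ell^2})$.
\end{proof}

\begin{lemma}
\label{LIFT}
Let $\ell > M_0$, let $R$ be $\Z_{\ell}$ or its unramified quadratic
extension, and let $\sigma$ be a $\Z_{\ell}$-automorphism of $R$. Every
solution of $\sigma x = \iota x$ in $C(R/\ell)$ lifts to a solution in
$C(R)$.
\end{lemma}

\begin{proof}
The map $\tau = \iota\sigma$ acts compatibly on the sets $C(R/\ell^j)$,
and $\tau^2 = 1$. By smoothness, each point of $C(R/\ell^j)$ has exactly
$\#(R/\ell)$ lifts to $C(R/\ell^{j+1})$, an odd number. If $\tau$ fixes
the point, it permutes the lifts and therefore fixes one of them. Now
pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $B = 4\prod_{\ell \leq M} \ell$, the product being over primes. Let
$\Sigma \subset C(\Qbar)$ consist of the fixed points of $\iota$ and the
points lying over $(C/\iota)(\Q)$. This set is Galois-stable, and it is
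finite by (iv). So $K = \Q(\zeta_B,\Sigma)$ is a finite Galois extension
of $\Q$. Let $p$ be a prime unramified in $K$; in particular $p > M$.

First, $C_p(\Q) = \emptyset$. Indeed, a point $P \in C(\Q(\sqrt{p}))$
with $\sigma P = \iota P$ has rational image in $C/\iota$, so it is
defined over $K \cap \Q(\sqrt{p}) = \Q$. Then $\iota P = P$, contrary to
(i).

We turn to $C_p(\Q_{\ell})$. By (iii) it is nonempty whenever $p$ is a
square in $\Q_{\ell}$, which covers $\ell = \infty$. There are three
kinds of finite $\ell$.

\smallskip
(a) \emph{If $\ell > M$ and $\ell \neq p$, then
$C_p(\Q_{\ell}) \neq \emptyset$.} We may assume that $p$ is not a square
in $\Q_{\ell}$. Then $R = \Z_{\ell}[\sqrt{p}]$ is unramified over
$\Z_{\ell}$, and its nontrivial automorphism $\sigma$ acts on
$C(R/\ell) = C(\F_{\ell^2})$ as $F$. Apply Lemma \ref{FROB}, Lemma
\ref{LIFT} and \eqref{TWIST}.

\smallskip
(b) \emph{If $\ell \leq M$, then whether $C_p(\Q_{\ell})$ is nonempty
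depends only on $p \bmod B$, and it is nonempty if
$p \equiv 1 \pmod B$.} This is because the residue of $p$ modulo $B$
determines its square class in $\Q_{\ell}$.

\smallskip
(c) \emph{$C_p(\Q_p) \neq \emptyset$ if and only if $\iota$ has a fixed
point in $C(\Q_p)$.} Such a fixed point lies in $C_p(\Q_p)$ by
\eqref{TWIST}. Conversely, $\sigma$ acts trivially on the residue field
$\F_p$ of $\Q_p(\sqrt{p})$, so a solution of $\sigma P = \iota P$
reduces to a fixed point of $\iota$ in $C(\F_p)$. Lift it by Lemma
\ref{LIFT}, with $R = \Z_p$ and the identity automorphism.

\smallskip
The residue of $p$ modulo $B$, and hence modulo $4$, is determined by
the Frobenius class of $p$ in $\Gal(K/\Q)$. So is the condition in (c),
which says that Frobenius fixes one of the geometric fixed points of
$\iota$. Thus membership of $p$ in $\PP$ depends only on its Frobenius
class. If that class is trivial, then $p \equiv 1 \pmod B$, and the
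condition in (c) holds by (ii), so $p \in \PP$. By Chebotarev's theorem
$\PP$ has a natural density, which is at least $1/[K:\Q]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MODULAR}]
As in \cite{Clark}, the four hypotheses for $(X_0(N),w_N)$ follow from
standard results. The cusp $\infty$ is rational, which gives (iii). The
map $z \mapsto -1/(Nz)$ fixes $i/\sqrt{N}$, which gives (ii).

For $N > 4$, every fixed point of $w_N$ is noncuspidal and represents an
elliptic curve with complex multiplication by an order in
$\Q(\sqrt{-N})$ \cite{Ogg}. If such a point is rational, so is its
$j$-invariant, and then $\Q(\sqrt{-N})$ has class number one. For
squarefree $N$, the Heegner-Baker-Stark theorem \cite[\S 12]{Cox} then
gives $N \in \{1,2,3,7,11,19,43,67,163\}$. This proves (i).

For $N \geq 50$ the curve $X_0(N)$ has genus at least $2$. It is not
hyperelliptic for $N > 71$ \cite{Ogg}, and not bielliptic for $N > 131$
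\cite{Bars}. Hence $X_0(N)/w_N$ has genus at least $2$, so it has
finitely many rational points by Faltings' theorem \cite{Faltings}. This
proves (iv).
\end{proof}

\section{Complements}

\subsection{Lemma \ref{FROB} is exactly what is needed}
Suppose that $Fx = \iota x$ had no solution modulo some prime
$\ell > M_0$. Reducing \eqref{TWIST} modulo $\ell$ shows that every
$p \in \PP$ other than $\ell$ would be a square modulo $\ell$. With $r$
such primes $\ell$, the upper density of $\PP$ would be at most
$2^{-r}$. So the conclusion of Theorem \ref{MAIN} implies that of Lemma
\ref{FROB}. The lemma is therefore precisely the part of Weil's theorem
that the criterion requires.

\subsection{What is not simplified}
The Weil bounds allow $M = \max(M_0,4g^2)$, whereas our
$M = \max(M_0,\, g+e+ne)$ may be larger. This affects the estimate
$1/[K:\Q]$, but not the set $\PP$ or its density. Also, the
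simplification concerns the criterion itself. Checking its hypotheses
for $X_0(N)$ still takes Faltings' theorem and the class number one
theorem, as it does in \cite{Clark}. The application to Shimura curves
and the variants considered there are not revisited here.

\begin{thebibliography}{99}

\bibitem{Bars} F. Bars, \emph{Bielliptic modular curves}, J. Number
Theory 76 (1999), 154--165.

\bibitem{Bombieri} E. Bombieri, \emph{Counting points on curves over
finite fields (d'apr\`es S. A. Stepanov)}, S\'eminaire Bourbaki 1972/73,
Exp. 430.

\bibitem{Clark} P. L. Clark, \emph{An ``anti-Hasse principle'' for prime
twists}, Int. J. Number Theory 4 (2008), 627--637; arXiv:math/0609465.

\bibitem{CS} P. L. Clark and J. Stankewicz, \emph{Hasse principle
violations for Atkin-Lehner twists of Shimura curves}, Proc. Amer. Math.
Soc. 146 (2018), 2839--2851.

\bibitem{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley,
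1989.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{MT} A. Mattuck and J. Tate, \emph{On the inequality of
Castelnuovo-Severi}, Abh. Math. Sem. Univ. Hamburg 22 (1958), 295--299.

\bibitem{Ogg} A. P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc.
Math. France 102 (1974), 449--462.

\bibitem{Ozman} E. Ozman, \emph{Points on quadratic twists of $X_0(N)$},
Acta Arith. 152 (2012), 323--348; arXiv:0911.4537.

\bibitem{Sadek} M. Sadek, \emph{On quadratic twists of hyperelliptic
curves}, arXiv:1010.0732.

\bibitem{Watson} L. D. Watson, \emph{Hasse principle violations in twist
families of superelliptic curves}, arXiv:2103.05731.

\end{thebibliography}

\end{document}
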